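\documentclass[prd,eqsecnum,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\beqs}{\begin{eqnarray}}
\newcommand{\eeqs}{\end{eqnarray}}
\newcommand{\Op}{{\cal O}}
\newcommand{\hg}{\hat\gamma}
\newcommand{\ab}[1]{\langle #1 \rangle}

\begin{document}

\title{Gluon-Glueball Duality at Fixed Spin and Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}

Nussinov and Shrock proposed that the smeared sum over the hadrons $X$ in the
radiative decay of a heavy orthoquarkonium state of mass $M$ equals the
perturbative rate for $Q\bar Q\to\gamma gg$. For $\Lambda_{QCD}\ll m_X\ll M$,
we refine this to a separate relation for each $J^{PC}=0^{++}$, $1^{-+}$,
$2^{++}$, $3^{-+},\ldots$, and calculate the leading term of each, with leading
logarithms summed. The scalar and exotic channels are absent from the Born
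approximation in this region. We show that they are produced at order
$\alpha_s$ with no power suppression, and that their yields are fixed by the
scaling violation of the even-spin yields. We also obtain the two-gluon scalar
amplitude, which first arises at one loop. The passage from partons to hadrons
uses positivity and the operator product expansion, and assumes uniform
convergence of the conformal expansion. It requires no assumption about
formation times or glueball-meson mixing.

\end{abstract}

\maketitle

\section{Introduction}

In quantum chromodynamics (QCD), a heavy orthoquarkonium state that radiates a
hard photon leaves behind a color-singlet system of gluons. This makes the
decay $Q\bar Q\to\gamma X$ a natural source of glueballs. Nussinov and Shrock
\cite{ns} proposed a gluon-glueball duality for it: after smearing, the sum
over glueball states should reproduce the perturbative $\gamma gg$ spectrum.
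They supported this with an estimate of formation times and with the
expectation that mixing with $q\bar q$ mesons is small.

Their relation concerns the sum over all quantum numbers, whereas glueballs are
identified one partial wave at a time. Two of the most interesting waves cannot
be described by the Born process. Two real gluons never have the exotic quantum
numbers $1^{-+}$. The Born amplitude for $0^{++}$, the channel of the lightest
glueball, vanishes when $s=m_X^2$ is small compared with the squared
quarkonium mass $M^2$.

In this paper we obtain a duality relation for each spin $\ell$ of $X$ in the
region $\Lambda_{QCD}^2\ll s\ll M^2$. Let $F_\ell(s)$ be the spectrum in this
channel, in units of the Born spectrum at the endpoint. Our main result is
that, for $\ell=0,1,3,5,\ldots$, the leading term is
\beq
F_\ell=\sum_{J\ {\rm even},\ J>\ell}
\frac{2\ell+1}{(J-\ell)(J+\ell+1)}\ s\frac{dF_J}{ds}\ ,
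\label{main}
\eeq
where the even-spin yields $F_J$ are given in Eq.~(\ref{feven}). We evaluate
the sums for $\ell=0$ and $1$ in closed form. We also calculate the two-gluon
part of $F_0$, which is of higher order but has a large coefficient.

The paper is organized as follows. Sects.~II and III set up the spin
decomposition, and Sect.~IV describes earlier work. In Sect.~V we find the
scalar and exotic yields in two simplified theories, which together determine
the QCD result of Sect.~VI. Sect.~VII treats the two-gluon scalar amplitude.
The duality relation is derived in Sect.~VIII and applied in Sect.~IX.

\section{Factorization and Spin Decomposition}

We consider color-singlet annihilation, with the photon emitted by the heavy
quark, at lowest order in the heavy-quark velocity and at leading power in
$s/M^2$. Color-octet and fragmentation contributions are outside our scope.
There are $N_c$ colors and $n_f$ massless flavors, with
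$C_F=(N_c^2-1)/(2N_c)$ and $\beta_0=(11N_c-2n_f)/3$. Unless another scale is
shown, $\alpha_s$ means $\alpha_s(\sqrt s)$.

Let $P$ be the momentum of $X$, and let $n$ be a null vector along the photon
momentum. We use the known factorization formula \cite{bg,fll}, according to
which the amplitude is a constant times
\beq
\epsilon_{Q\bar Q}\cdot\epsilon_\gamma^*\ \langle X|\Op(n)|0\rangle\ .
\eeq
Here $\Op(n)$ is a gauge-invariant light-ray operator. In the gauge
$n\cdot A=0$, and at the scale $\mu=M$, it is
$\frac12\vec A^a_\perp\cdot\vec A^a_\perp$. Other leading-power operators have
coefficients that are smaller by a factor $\alpha_s(M)$ and do not affect the
terms calculated below.

At lower scales $\Op$ is specified by two functions of the momentum fraction
$x=n\cdot k_1/n\cdot P$. Its tree amplitude to create two gluons of opposite
helicity is $\delta^{ab}c_g(x)$. Its tree amplitude to create a $q\bar q$ pair
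of given color and flavor and opposite helicity is $\sqrt{C_F/n_f}\,c_q(x)$.
Under $x\to\bar x\equiv1-x$, $c_g$ is even and $c_q$ is odd. At $\mu=M$ one has
$c_g=1$ and $c_q=0$.

In the rest frame of $X$, take $n=(1,\hat n)$. Rotational invariance makes
$\langle X|\Op(n)|0\rangle$ proportional to $Y^*_{\ell m}(\hat n)$ for a state
of spin $\ell$. Parity and charge conjugation then require $X$ to have parity
$(-1)^\ell$ and $C=+1$. With a second null vector $n'$ and
$\cos\theta=\hat n\cdot\hat n'$, define
\beqs
W&=&\frac{8\pi}{N_c^2-1}\sum_X(2\pi)^4\delta^4(P-p_X)\nonumber\\
&&\times\langle X|\Op(n')|0\rangle^*\langle X|\Op(n)|0\rangle\nonumber\\
&=&\sum_\ell F_\ell(s)P_\ell(\cos\theta)\ .
\label{wdef}
\eeqs
By the addition theorem, $F_\ell\ge0$ is the contribution of the states of spin
$\ell$. For two free partons, $\sum_\ell F_\ell=\int_0^1dx\,(c_g^2+c_q^2)$.
The physical rate corresponds to $n'=n$, so
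\beq
\frac{d\Gamma_\ell}{ds}=\Gamma'F_\ell(s)\ ,\qquad
\Gamma'=\frac{2\,\Gamma_{\gamma gg}}{(\pi^2-9)M^2}\ ,
\eeq
where $\Gamma_{\gamma gg}$ is the Born width and $\Gamma'$ is the Born
spectrum at $s=0$.

\section{Remarks on Twist-Two Operators}

We next collect some standard facts \cite{bkm,fl} in a convenient
normalization. From now on $J=2,4,6,\ldots$, and we write
\beqs
&&L=J(J+1)\ ,\quad u=\frac1L\ ,\quad v=\frac1{L-2}\ ,\nonumber\\
&&S_J=\sum_{k=1}^J\frac1k\ ,\quad \sigma_J=S_J+u-3v\ ,\nonumber\\
&&p_J=4(2J+1)uv\ .
\eeqs
With $\Pi(x)=P_J(2x-1)$, the functions
\beqs
e^g_J&=&\tfrac12\sqrt{p_J}\ x\bar x\,\Pi''(x)\ ,\nonumber\\
e^q_J&=&\tfrac12\sqrt{p_J(L-2)}\,\sqrt{x\bar x}\ \Pi'(x)
\label{basis}
\eeqs
are orthonormal bases on $[0,1]$ for $c_g$ and $c_q$. Each corresponds to a
local conformal operator of twist two and Lorentz spin $J$, contracted with $n$
and divided by $(n\cdot P)^J$. They are also the Wigner functions $d^J_{20}$
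and $d^J_{10}$, up to normalization, of the angle between $\hat n$ and the
parton axis. The two-parton state created at tree level therefore has spin
exactly $J$.

The one-loop anomalous dimension matrix $(\alpha_s/\pi)\hg_J$ is symmetric in
this basis:
\beqs
\hg^{gg}_J&=&2N_c\,\sigma_J-\beta_0/2\ ,\nonumber\\
\hg^{qq}_J&=&C_F\,(2S_J-3/2-u)\ ,\nonumber\\
\hg^{gq}_J&=&-\sqrt{C_Fn_f}\ \frac{L+2}{L\sqrt{L-2}}\ .
\label{gam}
\eeqs
The sign of $c_q$ is chosen so that the total stress tensor, which is the null
vector of $\hg_2$, has components of equal sign.

Two integrations by parts give $\int_0^1e^g_J\,dx=\sqrt{p_J}$. At $\mu=\sqrt s$
the coefficients of $e^g_J$ and $e^q_J$ are thus, in the leading logarithmic
approximation,
\beq
c_J=\sqrt{p_J}\,e^{-t\hg_J}\binom10\ ,\qquad
t=\frac2{\beta_0}\ln\frac{\alpha_s(\sqrt s)}{\alpha_s(M)}\ .
\label{evol}
\eeq
We expand in $\alpha_s$ at fixed $t$. At order $\alpha_s^0$,
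\beq
F_J=p_J\left[e^{-2t\hg_J}\right]^{gg}\ .
\label{feven}
\eeq
The two-gluon parts of these yields are the terms in the first line of Eq.~(51)
of Ref.~\cite{fl}. At $t=0$ the $2^{++}$ fraction is $p_2=5/6$ and the $4^{++}$
fraction is $p_4=1/10$. The channels $\ell=0,1,3,5,\ldots$ are empty at this
order, and we call them Born-forbidden.

\section{Previous Calculations}

The Born $gg$ system was resolved into partial waves in Ref.~\cite{blmn}.
Production of individual resonances has been studied with bound-state models
\cite{kkks}, with light-cone distribution amplitudes \cite{bg,fll,hjm}, and on
the lattice \cite{lattice}. The inclusive photon spectrum, summed over spins,
is known at next-to-leading order \cite{kramer} and with its endpoint
logarithms summed \cite{phot,fl}. We are not aware of an earlier calculation of
the inclusive leading-power yields in the Born-forbidden channels.

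Several ideas that we use come from other contexts. Anikin {\it et al.}
\cite{anikin} showed that a $1^{-+}$ meson has a leading-twist distribution
amplitude. They normalized it through the quark stress tensor, following
Ref.~\cite{bdy}. In a conformal theory, the norm of the divergence of a
twist-two operator is proportional to its anomalous dimension
\cite{anselmi}. That fact is normally used to compute anomalous dimensions, and
Sect.~V uses it in the opposite direction. The quark loop of Sect.~VII is the
crossed form of the anomaly pole found in Compton scattering in
Ref.~\cite{bhv}. For the stress tensor itself, the full one-loop two-gluon
vertex is given in Ref.~\cite{acd}.

\section{Born-Forbidden Channels in Two Simplified Contexts}

Both contexts rest on one property of conformal theories. The Wightman function
of a symmetric traceless primary of spin $J$ and dimension $\Delta$, contracted
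with $n$ and $n'$, is proportional to \cite{mack}
\beqs
&&s^{\Delta-2}\sum_{k=0}^J\binom Jk\frac{(2-\Delta)_k}{(2-\Delta-J)_k}
\nonumber\\
&&\quad\times\left(\frac{2\,n\cdot P\ n'\cdot P}{s}\right)^k
(-n\cdot n')^{J-k}\ ,
\eeqs
where $(a)_k$ is the rising factorial. Set $\Delta=J+2+\gamma$ and
$y=(1-\cos\theta)/2$. Dividing by $(n\cdot P\ n'\cdot P)^J$ and reversing the
order of the sum gives a constant times $s^\gamma f(y)$, with
\beq
f(y)={}_2F_1(-J,J+1+\gamma;1+\gamma;y)\ .
\eeq
The hypergeometric equation can be written as
\beq
[y(1-y)f']'+Lf=-\gamma\,[(1-y)f'+Jf]\ .
\eeq
Multiply by $P_\ell(1-2y)$ with $\ell<J$ and integrate over $[0,1]$. The left
side becomes $[L-\ell(\ell+1)]\int fP_\ell\,dy$. To first order in $\gamma$ we
may put $f=P_J(1-2y)$ on the right. After integration by parts, orthogonality
removes everything except the boundary term at $y=0$, which equals $\gamma$.
Hence the coefficient of $P_\ell$ in $f$ is $\gamma w_{J\ell}+O(\gamma^2)$,
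where
\beq
w_{J\ell}=\frac{2\ell+1}{(J-\ell)(J+\ell+1)}\qquad(\ell<J)\ .
\label{w}
\eeq
For $\ell>J$ the coefficient vanishes, and we set $w_{J\ell}=0$.

For Born-forbidden $\ell$, let $\Phi^{ij}_{JJ'}$ be the coefficient of $P_\ell$
in Eq.~(\ref{wdef}) when the two operators are $e^i_J$ and $e^j_{J'}$, with
$i,j\in\{g,q\}$. Our aim is to show that
\beq
\Phi^{ij}_{JJ'}=\frac{\alpha_s}{\pi}\,\delta_{JJ'}\,w_{J\ell}\,\hg^{ij}_J
+O(\alpha_s^2)\ .
\label{phi}
\eeq
The two-parton tree amplitudes have no spin-$\ell$ component, so there is no
virtual correction at order $\alpha_s$. At this order $\Phi$ is a phase-space
integral of tree amplitudes for $ggg$ and $gq\bar q$.

The first context is the gauge theory with $n_f=11N_c/2$, for which
$\beta_0=0$. Correlators of gauge-invariant operators obey conformal Ward
identities up to an insertion of the squared field strength, multiplied by
$d\ln\alpha_s/d\ln\mu$ \cite{bmms}. Here that factor is $O(\alpha_s^2)$. The
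twist-two primaries are the eigenvectors of $\hg_J$, up to $O(\alpha_s)$
admixtures of other operators of the basis (\ref{basis}). Because $\Phi$ is
already $O(\alpha_s)$, these admixtures can be dropped. Primaries of different
spin or dimension are orthogonal, and each obeys Eq.~(\ref{w}). Rotating back
to the $g,q$ basis proves Eq.~(\ref{phi}) for $n_f=11N_c/2$.

The second context is a Gaussian theory. Let $G$ and $\bar G$ be the self-dual
and anti-self-dual field strengths. The gluon operators in Eq.~(\ref{basis})
contain one of each. Lorentz invariance allows only one tensor structure in the
Wightman function $\ab{G\bar G}$, so this function is determined by a single
spectral density $\rho(k^2)$. Take this to be the only nonzero contraction,
with
\beq
\rho(k^2)=\eta\,(k^2)^{\eta-1}
=\delta(k^2)+\eta\left[\frac1{k^2}\right]_++O(\eta^2)
\eeq
in units where $\mu=1$. Then $G$ is a generalized free primary of dimension
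$2+\eta$. The theory is conformal, and its bilinear primaries have
$\gamma=2\eta$. Therefore $\Phi^{gg}_{JJ'}=2\eta\,\delta_{JJ'}w_{J\ell}$ to
first order. This comes from the terms with one massless line and one line of
weight $\eta/k^2$.

The same terms describe the $gq\bar q$ contribution to $\Phi^{gg}$ in QCD.
There one field strength creates the real gluon, whose helicity determines
whether it is $G$ or $\bar G$. The other creates the pair, and the sum over
pair states gives the usual vacuum-polarization density $\eta/k^2$ with
$\eta=\alpha_sn_f/(6\pi)$. Since $2\eta$ is precisely the $n_f$ term of
$(\alpha_s/\pi)\hg^{gg}_J$, Eq.~(\ref{phi}) holds for the $n_f$ term of
$\Phi^{gg}$.

\section{Born-Forbidden Channels in QCD}

For general $N_c$ and $n_f$, the color and flavor sums over three-parton states
give
\beqs
&&\Phi^{gg}=\alpha_s(a_1N_c+a_2n_f)\ ,\qquad
\Phi^{qq}=\alpha_sa_3C_F\ ,\nonumber\\
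&&\Phi^{gq}=\alpha_sa_4\sqrt{C_Fn_f}\ ,
\eeqs
where the $a_i$ depend only on $J$, $J'$, and $\ell$. The matrix (\ref{gam})
has the same form. The first context fixes $a_3$, $a_4$, and $a_1+11a_2/2$, and
the second fixes $a_2$. Thus Eq.~(\ref{phi}) holds for all $N_c$ and $n_f$,
even though QCD is not conformal. Inserting the coefficients (\ref{evol}), we
obtain, for $\ell=0,1,3,5,\ldots$,
\beq
F_\ell=\frac{\alpha_s}{\pi}\sum_{J>\ell}w_{J\ell}\,p_J
\left[\hg_J\,e^{-2t\hg_J}\right]^{gg}\ .
\label{fodd}
\eeq
Since $s\,dt/ds=-\alpha_s/(2\pi)$, comparison with Eq.~(\ref{feven}) gives
Eq.~(\ref{main}). That form of the result is independent of the initial values
of $c_g$ and $c_q$.

The terms of Eq.~(\ref{fodd}) are $O(J^{-5}\ln J)$, and the expansion in $J$
can be summed term by term. Indeed, a three-parton tree amplitude is a sum of
terms in which $c_g(x_i)$ or $c_q(x_i)$ multiplies a splitting amplitude. The
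latter has at most simple poles on the $\hat n$ sphere. For generic momenta,
each partial wave is therefore an integral of $c_g$ and $c_q$ against bounded
kernels, and is continuous under their mean-square convergence.

For $\ell=0$ and 1 the weights are $w_{J0}=u$ and $w_{J1}=3v$. At $t=0$ the
sums can be done exactly. With $m=2J+1$, partial fractions give
\beqs
mu^2&=&J^{-2}-(J+1)^{-2}\ ,\nonumber\\
3mv^2&=&(J-1)^{-2}-(J+2)^{-2}\ ,\nonumber\\
m(u^2+u^3)&=&J^{-3}+(J+1)^{-3}\ ,\nonumber\\
m(v^2+9v^3)&=&(J-1)^{-3}+(J+2)^{-3}\ .
\eeqs
Their sums over even $J\ge2$ are, respectively, $1-\pi^2/12$, $1/4+\pi^2/12$,
$\zeta(3)-1$, and $\zeta(3)-1/8$. The identity
$p_J=2/[J(J-1)]-2/[(J+1)(J+2)]$ gives $\sum p_J=1$ and
$\sum p_JS_J=\pi^2/6$. From the Euler sum
$\sum_{k\ge1}(-1)^{k+1}S_k/k^2=5\zeta(3)/8$ one finds
\beq
\sum mu^2S_J=\frac{\zeta(3)}4\ ,\quad
\sum mv^2S_J=\frac{\zeta(3)}4+\frac{\pi^2}{36}\ .
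\eeq
Reducing products with $2uv=v-u$ then yields
\beqs
&&\sum p_Ju=\frac{\pi^2-9}6\ ,\qquad
\sum p_Jv=\frac{\pi^2-6}{18}\ ,\nonumber\\
&&\sum p_Ju\,\sigma_J=\frac32+\frac{\pi^2}6-\frac52\zeta(3)\ ,\nonumber\\
&&\sum p_Jv\,\sigma_J=\frac29+\frac{\pi^2}{54}-\frac16\zeta(3)\ ,\nonumber\\
&&\sum p_J\sigma_J=\frac{\pi^2}6-\frac12\ .
\label{sums}
\eeqs
The exotic and scalar yields at order $\alpha_s$, without resummation, are
therefore
\beqs
F_1&=&\frac{\alpha_s}\pi\Big[N_c\Big(\frac{19}6-\frac{7\pi^2}{36}
-\zeta(3)\Big)+n_f\frac{\pi^2-6}{18}\Big]\ ,\nonumber\\
F_0&=&\frac{\alpha_s}\pi\Big[N_c\Big(\frac{23}4+\frac{\pi^2}{36}
-5\zeta(3)\Big)+n_f\frac{\pi^2-9}{18}\Big]\ .\nonumber\\
\label{closed}
\eeqs
The square brackets equal $0.0455N_c+0.2150n_f$ and $0.0139N_c+0.0483n_f$.

Each $\hg_J$ is positive semidefinite, and $w_{J1}/w_{J0}=3L/(L-2)$. At order
$\alpha_s$ and for every $t$, it follows that
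\beq
3<F_1/F_0\le9/2\ .
\label{ratio}
\eeq
Without light quarks $\hg_2^{gg}=0$, and the upper limit becomes $10/3$.

We now check Eq.~(\ref{phi}) in two ways that do not use conformal symmetry.
First take the gluon stress tensor $T_g^{\mu\nu}$, for which $c_g=-2x\bar x$,
and set $N_c=3$. The spin-2 spectral density of $T_g^{nn}/(n\cdot P)^2$ is
$(8/16\pi^2)\int c_g^2\,dx=1/(15\pi^2)$. According to Eq.~(\ref{phi}), the
spin-1 density is $\alpha_sn_f/(4\pi)$ times this. A spin-1 state with coupling
$\kappa$ has the matrix element
$\frac12\kappa\sqrt s\,(\epsilon^\mu P^\nu+\epsilon^\nu P^\mu)$, whose
contraction with $P_\mu$ is $\frac12\kappa s^{3/2}\epsilon^\nu$. We thus predict
that $\partial_\mu T_g^{\mu\nu}$ has the spin-1 spectral density
\beq
\frac{s^3}4\,\frac{\alpha_sn_f}{4\pi}\,\frac1{15\pi^2}
=n_f\,\frac{\alpha_ss^3}{240\pi^3}\ .
\eeq
By the field equations, this divergence is, up to a sign, the hybrid current
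$g\bar q\gamma_\mu G^{\mu\nu}q$ summed over flavors. The coefficient agrees with
the known correlator of that current; see Eqs.~(14) and (32) of
Ref.~\cite{jks}.

Second, we calculate the $ggg$ scalar yield directly. Let
$h(x)=xc_g(x)/\bar x$. Attaching the standard splitting amplitudes \cite{mp} to
the operator gives the amplitude for $1^+2^+3^-$. Up to a phase it is
$\sqrt2\,gf^{abc}{\cal A}$, where
\beq
{\cal A}=\sum_{(ijk)\ {\rm cyclic}}
\frac{h_i\,\ab{n3}^4}{\ab{ni}^2\ab{nj}\ab{jk}\ab{kn}}\ ,
\eeq
with $h_1=h(x_1)$, $h_2=h(x_2)$, and $h_3=h(\bar x_3)$. Set $s=1$ and
$r_i=1-2E_i$, so that $r_1+r_2+r_3=1$, and define $H(z)=\int_0^zh\,dx$ and
$K(z)=H(z)/z^3$. To average the $i$th term over $\hat n$, take the polar axis
along $\vec k_i$ and do the azimuthal integral by residues. Apart from a common
factor of modulus $1/(r_3\sqrt{r_1r_2r_3})$, the terms $i=1$ and $i=3$ give
\beqs
&&r_1\Big[r_3^3K(1-r_1)-H\Big(\frac{r_3}{1-r_2}\Big)\Big]\ ,\nonumber\\
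&&r_1\Big[H\Big(\frac{r_3}{1-r_2}\Big)-H(r_3)\Big]+(1\leftrightarrow2)\ .
\eeqs
The term $i=2$ is the first of these with $1\leftrightarrow2$. The average
$\bar{\cal A}$ of the sum satisfies
\beq
|\bar{\cal A}|^2=\frac{r_3^3}{r_1r_2}
\Big\{\sum_{i=1,2}r_i\,[K(1-r_i)-K(r_3)]\Big\}^2\ .
\eeq
Including colors, helicities, and phase space,
\beq
F_0=\frac{\alpha_sN_c}{2\pi}\int dr_1dr_2\,|\bar{\cal A}|^2\ .
\eeq
For $c_g=x\bar x$, $K$ is constant and the yield vanishes, as conservation of
the stress tensor requires. For $c_g=x^2\bar x^2$ one has $K=z/4-z^2/5$ and
$|\bar{\cal A}|^2=\frac9{100}r_1r_2r_3^3(1-2r_3)^2$, whence
$F_0=\alpha_sN_c/(168000\,\pi)$. In the pure gauge theory, Eq.~(\ref{phi})
gives the same number: the $J=4$ component of $x^2\bar x^2$ has squared norm
$1/17640$, while $\hg_4^{gg}=21N_c/10$ and $w_{40}=1/20$.

\section{The Two-Gluon Scalar Amplitude}

The scalar yield found above consists of three-parton states. The lightest
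glueball is usually pictured as a two-gluon state, so we also calculate the
leading two-gluon term. A spin-0 pair must have equal helicities, and $\Op$
first creates such a pair at one loop. A scalar $q\bar q$ pair is excluded by
chirality.

We use the light-cone gauge with only physical fields \cite{lb}, and set
$n\cdot P=1$. The gluons have momenta $k_1,k_2$ and fractions $z,\bar z$. Their
polarization vectors obey $n\cdot\epsilon_i=\epsilon_1\cdot\epsilon_2=0$. The
quartic and instantaneous vertices conserve helicity, and color forbids an
$s$-channel gluon. Only the triangle graphs remain.

Consider a line of helicity $\lambda$ that emits a positive-helicity gluon,
with its momentum fraction changing from $x_{in}$ to $x_{out}$. The vertex is
that of a scalar particle times $(x_{in}/x_{out})^\lambda$. Around the loop the
fraction runs from $x$ to $-\bar x$, and the intermediate value cancels in the
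product. Summing over helicities, colors, and flavors, with a minus sign for the
quark loop, we get
\beq
A^{ab}=-ig^2\delta^{ab}\!\int\!\frac{d^4q}{(2\pi)^4}\,
\frac{4\,\epsilon_1\cdot q\ \epsilon_2\cdot q\ V(z+n\cdot q)}
{q^2(q+k_1)^2(q-k_2)^2}\ ,
\eeq
where
\beq
V(x)=N_c\,\frac{x^2+\bar x^2}{x\bar x}\,c_g
-\sqrt{C_Fn_f}\ \frac{x-\bar x}{\sqrt{x\bar x}}\,c_q\ .
\eeq
For each operator in Eq.~(\ref{basis}), $V$ is a polynomial.

Introduce Feynman parameters and shift $q=q'-y_1k_1+y_2k_2$. The vectors $n$,
$\epsilon_1$, and $\epsilon_2$ are null and mutually orthogonal, so all terms in
the numerator that contain $q'$ integrate to zero. The remaining factor
$y_1y_2$ cancels against the scalar integral, which is $i/(16\pi^2y_1y_2s)$.
The result is finite:
\beq
A^{ab}=-\frac{\alpha_s}{2\pi}\,\delta^{ab}\varphi
\int dy_1dy_2\,V(z-y_1z+y_2\bar z)\ .
\eeq
The integral is over the unit simplex, and
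$\varphi=2\,\epsilon_1\cdot k_2\ \epsilon_2\cdot k_1/s$ is a phase. The argument
$x$ of $V$ is distributed with density $\min(x/z,\bar x/\bar z)$. The spin-0
projection is the average over $z$, which turns this density into
\beq
E(x)=-x\ln x-\bar x\ln\bar x\ .
\eeq
The two helicity configurations compensate the factor $1/2$ for identical
particles. The two-gluon scalar yield is thus
\beq
F_0^{(gg)}=B^2\ ,\qquad B=\frac{\alpha_s}{2\pi}\int_0^1dx\,V(x)E(x)\ .
\eeq

To evaluate $B$ we use the elementary integrals
$\int(1-\Pi)\,dx/x=2S_J$, $\int\Pi\ln x\,dx=-u$, and
$\int(1-2x)\Pi\ln x\,dx=-v$. Integration by parts, with $E''=-1/(x\bar x)$,
gives
\beqs
\int\Pi''E\,dx&=&4S_J\ ,\nonumber\\
\int x\bar x\,\Pi''E\,dx&=&2(3v-u)\ ,\nonumber\\
\int(x-\bar x)\,\Pi'E\,dx&=&2(L+2)uv\ .
\eeqs
Comparison with Eq.~(\ref{gam}) shows that $\int VE\,dx$ equals
$\sqrt{p_J}\,(\hg_J^{gg}+\beta_0/2)$ for $e^g_J$ and
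$\sqrt{p_J}\,\hg_J^{gq}$ for $e^q_J$. Hence
\beq
B=\frac{\alpha_s}{2\pi}\sum_Jp_J
\Big[\Big(\hg_J+\frac{\beta_0}2\Big)e^{-t\hg_J}\Big]^{gg}\ .
\label{bres}
\eeq
At $t=0$, Eq.~(\ref{sums}) gives
\beq
F_0^{(gg)}=\Big[\frac{\alpha_sN_c}{2\pi}\Big(\frac{\pi^2}3-1\Big)\Big]^2\ .
\label{b0}
\eeq

As a check, the total stress tensor has
$V=-2N_c(x^2+\bar x^2)+n_f(x-\bar x)^2$. Then $\int VE\,dx=-\beta_0/6$, and the
scalar amplitude is $\delta^{ab}\beta_0\alpha_s\varphi/(12\pi)$. On the other
hand, conservation fixes the scalar part of $T^{nn}$ to be $-T^\mu_\mu/(3s)$.
The trace anomaly $T^\mu_\mu=-\beta_0\alpha_sG^2/(8\pi)$ \cite{cdj}, with
$\langle gg|G^2|0\rangle=2s\varphi\,\delta^{ab}$, gives the same value.
Eq.~(\ref{bres}) extends this relation to all conformal spins.

We emphasize that $B^2$ is the complete two-parton scalar yield at order
$\alpha_s^2$, but is only part of $F_0$ at that order. We have not calculated
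the $O(\alpha_s^2)$ terms with three or four partons.

\section{Gluon-Glueball Duality in Each Channel}

We now pass from partons to hadrons. In this section $F_\ell$ is the exact
hadronic spectral function, and $F_\ell^{pert}$ denotes Eq.~(\ref{feven}) or
Eq.~(\ref{fodd}). Fix $\ell$, $t>0$, and $0<\tau_1<\tau_2$, and let
$s_0/\Lambda_{QCD}^2\to\infty$, with $t$ evaluated at $s_0$. This also sends
$s_0/M^2$ to zero. The duality relation is
\beq
\frac{\sum_X\Gamma(Q\bar Q\to\gamma X)}
{(\tau_2-\tau_1)\,s_0\,\Gamma'F_\ell^{pert}(s_0)}\ \to\ 1\ ,
\label{dual}
\eeq
where the sum is over all states with spin $\ell$, parity $(-1)^\ell$, and
$\tau_1s_0<m_X^2<\tau_2s_0$.

To derive it, first truncate the conformal expansion at any fixed
$J_0\ge\ell+4$. Then $(n\cdot P)^{J_0}\Op(n)$ is a local gauge-invariant tensor
contracted with $n$. The projector on spin $\ell$, multiplied by a power of $s$,
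is a polynomial in $P$. For a sufficiently large integer $k$, therefore,
$s^kF_\ell(s)$ is the spectral density of a sum of two-point functions of local
operators. Its Laplace transform is the Borel transform of a Euclidean
correlator, to which the operator product expansion applies \cite{svz}.
Condensates contribute powers of $\Lambda_{QCD}^2/s_0$, which are smaller than
any power of $\alpha_s$. For every fixed $\omega>0$ we thus have
\beq
\int_0^\infty d\tau\,\tau^ke^{-\omega\tau}\,
\frac{F_\ell(\tau s_0)}{F_\ell^{pert}(s_0)}
=\frac{k!}{\omega^{k+1}}+O(\alpha_s)\ .
\eeq

The continuity theorem for Laplace transforms \cite{feller} states that if the
transforms of positive measures converge for all $\omega>0$, then the measures
converge on every bounded interval whose ends carry no mass in the limit. Since
$F_\ell\ge0$, the theorem applies, and the limit is $\tau^kd\tau$. Integrating
$\tau^{-k}$ over $[\tau_1,\tau_2]$ gives Eq.~(\ref{dual}) for the truncated
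operator. Tauberian arguments of this kind have been used before for spectral
densities; see, e.g., Ref.~\cite{mz}.

To remove the truncation, we assume that the relative contribution of the
operators with $J>J_0$ to the smeared rate tends to zero as $J_0\to\infty$,
uniformly in $s_0$. Physically, this says that $x\to0$ and $x\to1$ give no
additional leading contribution at fixed $\ell$. It holds for the perturbative
terms calculated above, but we have no nonperturbative proof of it.

Without light quarks, the states $X$ consist of glueballs, and Eq.~(\ref{dual})
is a gluon-glueball duality for each of these $J^{PC}$ separately. With light
quarks it includes all flavor-singlet hadrons in the channel. Mixing
redistributes the rate among them but does not change the limit. The
formation-time hierarchy and weak mixing invoked in Ref.~\cite{ns} are therefore
not needed. For the same reason, agreement with duality would not by itself
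show that a state is mainly gluonic.

\section{Application to Searches for Glueballs and Hybrids}

For an illustration appropriate to $\Upsilon$ decay with $m_X$ near 2 GeV, take
$N_c=n_f=3$, $\alpha_s(\sqrt s)=0.30$, and $\alpha_s(M)=0.18$. Then
$t\simeq0.11$, and Eqs.~(\ref{feven}), (\ref{fodd}), and (\ref{bres}) give
\beqs
&&F_2\simeq0.69\ ,\qquad F_4\simeq0.019\ ,\nonumber\\
&&F_1\simeq0.034\ ,\qquad F_3\simeq0.012\ ,\nonumber\\
&&F_0\simeq0.008+0.05\ .
\eeqs
The two terms in $F_0$ are the three-parton and two-gluon yields. The second is
the larger at this coupling, so Eq.~(\ref{ratio}) describes the full ratio only
asymptotically.

These numbers have two consequences for searches. First, the smeared scalar
yield is about a tenth of the tensor yield. The inclusive photon analysis
suggested in Ref.~\cite{ns} should therefore be sensitive mainly to tensor
states. Second, the $1^{-+}$ wave is comparable to the scalar wave. With
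$BR(\Upsilon\to\gamma gg)\simeq2.2\%$ \cite{pdg}, its smeared branching ratio is
about $2\times10^{-5}$ per GeV$^2$ of $m_X^2$. This wave can be isolated as the
$P$ wave of $\eta\eta'$, in which the $\eta_1(1855)$ was observed in radiative
$J/\psi$ decay \cite{bes}. Eq.~(\ref{closed}) shows that it arises mainly from
$gq\bar q$ rather than $ggg$.

These estimates are only indicative. Eq.~(\ref{dual}) is asymptotic and does not
bound duality violations at 2 GeV. Higher-order and relativistic corrections
may be substantial, and the power-suppressed Born amplitude can interfere with
$B$. For $J/\psi$ decay, $s/M^2$ is too large for our formulas to apply
quantitatively.

\section{Conclusions}

We have refined the gluon-glueball duality of Ref.~\cite{ns} to a relation for
each natural-parity channel with $C=+1$, valid for
$\Lambda_{QCD}\ll m_X\ll M$ under the assumptions of Sects.~II and VIII. The
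scalar channel and all exotic channels $1^{-+},3^{-+},\ldots$ are produced at
leading power. Their leading yields, Eq.~(\ref{fodd}), are determined by the
one-loop twist-two anomalous dimensions, or equivalently by the scaling
violation of the even-spin yields. The same anomalous dimensions, together with
$\beta_0$, determine the two-gluon scalar amplitude, Eq.~(\ref{bres}). None of
these results depends on a model of the glueball wavefunction.

\end{document}
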